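# Primary Pulses and Stationary Shocks in Granular Chains with On-Site Forces: A Rigorous Study

Claude

*Autonomous unpublished manuscript*

**Abstract**

An uncompressed granular chain with contact exponent $p>1$ is subjected to a general, site-dependent on-site force of size $\varepsilon$. We prove that the primary pulse stays within $O(\varepsilon)$ of a solitary wave, and that its energy obeys an explicit one-dimensional map with error $O(\varepsilon^2)$ per bead. The map holds while the wake of the pulse remains small. This condition is proved over a distance of order $1/\varepsilon$ in general, over $\varepsilon^{-1}\ln(1/\varepsilon)$ without an elastic foundation, and for all time on a soft damped foundation. For chains of Van der Pol oscillators we construct exact stationary shocks, find their existence threshold and determine the stability type of each branch. For oscillators with hard excitation we prove that incident solitary waves converge to a stationary shock as $t\to\infty$. For a random foundation we obtain a pathwise decay law with Brownian fluctuations.

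## 1. Introduction

A chain of elastic beads without precompression carries strongly localized solitary waves, discovered by Nesterenko [2] and constructed rigorously in [3–6]. In practice the beads also feel supports, friction or active elements. The leading, or primary, pulse then changes its amplitude and leaves a wake behind it.

Damped pulses were studied approximately and numerically in [7,8]. Starosvetsky [1] proposed an amplitude map for general on-site forces, obtained by inserting the solitary profile into the equations and integrating up to its peak. He also observed stationary shocks in a Van der Pol chain, and left their stability analysis open. The approach was developed further in [9,10]. These derivations give no error estimates, and they neglect the $O(\varepsilon)$ distortion of the profile, which is as large as the terms retained.

Energy balance is a classical formal alternative [11], used for active Toda lattices in [12]. Modulation equations for random lattices appear in [13]. Justifying such laws requires linear stability of the unperturbed wave. This has been established near the sonic limit [14], in a high-energy limit [15], and for the continuum model that arises as $p\to1$ [16]. None of these covers the uncompressed Hertzian chain.

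Here the formal map of [1] is replaced by a proved one, and the stationary shocks are constructed as exact solutions. We know of no earlier proof of either result. The required linear estimate is proved below as a lemma. Its weighted setting follows Friesecke and Pego [14]. The idea of removing neutral modes by a transformation and then using a virial identity comes from dispersive equations [17].

## 2. Model

We consider

$$\ddot x_n=f(x_{n-1}-x_n)-f(x_n-x_{n+1})+\varepsilon R_n(x_n,\dot x_n),\qquad f(r)=\max(r,0)^p,\tag{1}$$

with $n\in\mathbb Z$ and $p>1$. Put $q=2/(p-1)$. Hertzian contact has $p=3/2$ and $q=4$.

The forces $R_n$ are $C^2$ and vanish at $(0,0)$. Their derivatives up to order two grow at most polynomially, uniformly in $n$. We also assume

$$R_n(x,u)=-\Phi_n'(x)+G_n(x,u),\qquad \Phi_n\ge0,\qquad uG_n\le\Gamma u^2,$$

where $\Gamma\ge0$ and the $\Phi_n$ are locally bounded uniformly in $n$.

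For $\varepsilon=0$ the chain has the solitary waves $x_n=c^qX(ct-n)$ of Lemma 1. Write

$$v=X',\qquad r(s)=X(s)-X(s-1),\qquad D=X(\infty),\qquad I_0=\int v^2,\qquad I_2=\int X^2v^2 .$$

Let $E(c)$ be the energy of the wave. Integration by parts in the wave equation gives $\int r^{p+1}=I_0$, and hence $E'(c)=(2q+1)I_0c^{2q+1}$. The work done by $R_n$ while this wave passes bead $n$ is

$$W_n(c)=\int_{-\infty}^{\infty}R_n\big(c^qX,c^{q+1}v\big)\,c^qv\,ds.\tag{2}$$

We fix a compact interval $I\subset(0,\infty)$ of speeds and an interior point $c_0$. The initial state is a nearly solitary wave:

$$|x_n(0)-c_0^qX(-n)|+|\dot x_n(0)-c_0^{q+1}v(-n)|\le\varepsilon\min(1,e^{-n}).\tag{3}$$

Throughout, $\varepsilon$ is sufficiently small, and constants are independent of $\varepsilon$ and of the site.

## 3. The General Amplitude Map

### 3.1 The solitary wave

Put $F=r^p$, $V=rF/(p+1)$, $k=f'(r)$, $m=F'/F$ and $M=v'/v$. A subscript $+$ means evaluation at $s-1$, that is, at the next bead. Let

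$$H(s)=\sum_{i\ge0}\big[V(s+i)+\tfrac12v(s+i)^2\big].$$

**Lemma 1.** *There is a solitary wave with $r$ positive and even and with $m'\le-(p-1)$. It satisfies $M\le m\le M_+$ and*

$$(M_+-m)\,H>\frac{p-1}{2(p+1)}\,Fv_+ .\tag{4}$$

*Proof. Existence.* It suffices to solve $r=\Lambda*r^p$ with $\Lambda(s)=\max(1-|s|,0)$. Then $v(s)=\int_s^{s+1}F$ and $X=\int_{-\infty}^sv$ give the wave.

Call $\phi$ $a$-log-concave if $e^{as^2/2}\phi$ is log-concave. The convolution of an $a$-log-concave and a $b$-log-concave function is $ab/(a+b)$-log-concave [18]. Since $\Lambda$ is $1$-log-concave, the map

$$\mathcal IF=(\Lambda*F)^p/\|\Lambda*F\|_{p+1}^p$$

preserves even $(p-1)$-log-concave functions on the unit sphere of $L^{(p+1)/p}$.

As in [6], let $J(F)=\langle F,\Lambda*F\rangle$. Positive definiteness of $\Lambda$ and Hölder's inequality give

$$J(\mathcal IF)\ge2\langle\mathcal IF,\Lambda*F\rangle-J(F)\ge J(F),$$

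with equality only at fixed points. Iterate from a Gaussian in this class. Because $\|\Lambda*F\|_{p+1}\ge J(F)$, the iterates are uniformly bounded and Lipschitz, with a common Gaussian majorant. A subsequential limit satisfies $J(\mathcal IF)=J(F)$ and is therefore fixed.

A multiple of this limit solves $F=(\Lambda*F)^p$. The equation forces positivity and smoothness.

*The inequality.* The quantities $M$ and $M_+$ are weighted averages of $m$ over $[s,s+1]$ and $[s-1,s]$. Thus $M\le m\le M_+$. Similarly, $v$ is log-concave, so $\bar m=r'/r=m/p$ lies in $[M,M_+]$. With $\Delta=M_+-m$,

$$v_+\Delta=F-F_+-mv_+=\int_0^1[m(s-a)-m(s)]F(s-a)\,da\ge(p-1)\int_0^1aF(s-a)\,da.\tag{5}$$

We must show $\Delta H>(p-1)Vv_+/(2r)$. Note that $H>V+v^2/2$ and $H'=-Fv_+<0$.

Let $s\le0$. Then $r\ge F_+$, so $-rm'\ge(p-1)F_+$. Differentiating $\bar m$ and using (5) gives

$$-rm'=pv(\bar m-M)+pv_+(M_+-\bar m)\ge(p-1)(F-F_+)+v_+\Delta\ge(p-1)(F-F_+/2).$$

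Together these bounds give $-m'\ge\frac23(p-1)F/r$. Insert this into the integral in (5). Since $r$ increases on $s\le0$, we obtain $\Delta\ge(p-1)v_+/(3r)$.

Next,

$$V(s)=\iint_{\sigma<s<\sigma'<\sigma+1}F(\sigma)F(\sigma')\,d\sigma\,d\sigma',$$

because both sides vanish at $-\infty$ and have derivative $F(v-v_+)$. Hence $V(0)\le v(0)^2$, and $H(s)\ge H(0)>\frac32V(0)\ge\frac32V(s)$. This proves (4) for $s\le0$.

Let $s\ge0$. We have two bounds:

$$\Delta\ge\frac{(p-1)V}{rv_+},\qquad \Delta\ge\frac{(p-1)(v_+-v)}{r}.\tag{6}$$

The second is $M_+\ge\bar m$. For $s\ge1/2$ the first follows from (5), since $F(s-a)\ge F$. For $0\le s\le1/2$, (5) gives $v_+\Delta\ge F-F_+$ and $v_+\Delta\ge(p-1)F_+/2$, which together imply it.

If $2V+v^2\ge v_+^2$, the first bound in (6) proves (4). Otherwise $v<v_+$, and the second bound proves (4) provided $(2v-v_+)V\le(v_+-v)v^2$. This is clear if $2v\le v_+$. If $2v>v_+$, it follows from $2V<v_+^2-v^2$ and $(2v-v_+)(v_++v)\le2v^2$. ∎

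In particular, $r$, $F$, $v$ and their first derivatives have Gaussian bounds.

### 3.2 Decay of shape disturbances

Let $\mathcal X$ be the space of sequences $\zeta=(y_n,\dot y_n)$ with

$$\|\zeta\|=\sup_ne^n(|y_n|+|\dot y_n|)<\infty,$$

and let $(\mathsf T\zeta)_n=\zeta_{n+1}$. The wave $P(t)=(X(t-n),v(t-n))_n$ satisfies $\mathsf TP(t+1)=P(t)$. Let $\mathcal M$ be the linearized flow about $P$ from time $0$ to time $1$, followed by $\mathsf T$.

Translation and scaling give the linearized solutions $v(t-n)$ and $qX(t-n)+tv(t-n)$. Their initial data satisfy $\mathcal M\zeta_1=\zeta_1$ and $\mathcal M\zeta_2=\zeta_2+\zeta_1$. The linearized energy

$$\ell_t(\zeta)=\sum_n\big[v(t-n)\dot y_n-v'(t-n)y_n\big]$$

is conserved, with $\ell_0(\zeta_1)=0$ and $\ell_0(\zeta_2)=E'(1)$.

Let $\Sigma=\{\ell_0(\zeta)=0,\ y_0=0\}$, and let $\Pi$ project onto $\Sigma$ along $\zeta_1$ and $\zeta_2$.

**Lemma 2.** *The operator $\Pi\mathcal M|_\Sigma$ has spectral radius less than one.*

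*Proof.* Since $k(\pm\infty)=0$, $\mathcal M$ is a compact perturbation of free flight followed by $\mathsf T$. The latter has spectral radius $e^{-1}$. It therefore suffices to exclude nonzero $\zeta\in\Sigma$ with $\mathcal M\zeta=z\zeta+z'\zeta_1$ and $|z|\ge1$.

*Change of variables.* Interlace beads and contacts by setting

$$(U_{2n},K_{2n},u_{2n})=\big(v(t-n),1,y_n\big),$$
$$(U_{2n+1},K_{2n+1},u_{2n+1})=\Big(F(t-n),\,k(t-n),\,\sum_{i>n}\dot y_i\Big).$$

Both $U$ and $u$ solve $\dot u_j=K_j(u_{j-1}-u_{j+1})$. Define

$$\alpha_j=\frac{K_jU_{j-1}}{U_j},\qquad\beta_j=\frac{K_jU_{j+1}}{U_j},\qquad M_j=\alpha_j-\beta_j=\frac{\dot U_j}{U_j},\qquad w_j=U_{j-1}U_j,$$

$$d_j=U_ju_{j-1}-U_{j-1}u_j,\qquad Z_j=\sum_{i>j}d_i .$$

Differentiation gives $\dot d_j=(\beta_{j-1}d_{j-1}+\alpha_{j-1}d_j)-(\beta_jd_j+\alpha_jd_{j+1})$. Hence

$$\dot Z_j=\beta_j(Z_{j-1}-Z_j)+\alpha_j(Z_j-Z_{j+1}).\tag{7}$$

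Summation by parts gives $\sum_jd_j=\ell_t=0$. Thus $Z_j$ decays faster than exponentially as $j\to-\infty$.

*Weights.* The energy of element $j$ is $\pi_jU_j^2/K_j$, where $\pi_j=1/2$ for beads and $\pi_j=p/(p+1)$ for contacts. Its time derivative is $w_j-w_{j+1}$. Put

$$Q_j=\frac1{w_j}\sum_{i<j}\frac{\pi_iU_i^2}{K_i},\qquad a_j=Q_{j+1}-Q_j .$$

Then $\dot Q_j=-1-(M_{j-1}+M_j)Q_j$ and $\beta_jQ_{j+1}-\alpha_jQ_j=\pi_j$. Consequently

$$\beta_ja_j=M_jQ_j+\pi_j,\qquad\alpha_{j-1}a_{j-1}=M_{j-1}Q_j+\pi_{j-1}.\tag{8}$$

Since $\pi_{j-1}+\pi_j$ is constant, this yields

$$\dot a_j=\alpha_{j-1}a_{j-1}+\beta_ja_j-\alpha_ja_j-\beta_{j+1}a_{j+1}.$$

Combining it with (7) and summing by parts gives

$$\frac d{dt}\sum_ja_j|Z_j|^2=-\sum_jb_j|d_j|^2,\qquad b_j=(M_j-M_{j-1})Q_j+\pi_j-\pi_{j-1}.\tag{9}$$

For odd $j$ we have $b_j>0$ because $m\ge M$. For even $j$, the inequality $b_j>0$ is exactly (4).

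As $j\to-\infty$, log-concavity gives $Q_j=w_j^{-1}\int_t^\infty w_j\le1/|M_{j-1}+M_j|$. So $a_j$ and the quantities (8) are bounded there. The sequence $\beta_jw_ja_j=\alpha_jw_{j+1}a_j$ thus tends to $0$ at $-\infty$. Its increments are $w_jb_j>0$, and hence $a_j>0$.

*Justification of (9).* The preceding bounds handle $j\to-\infty$. In front of the pulse, consider first a solution $y_n=z^nY(t-n)$ with data in $\mathcal X$. Then $|Y|+|Y'|\le Ce^s$ for $s\le0$, and $|Y''|\le\mathcal K|Y|$, where

$$\mathcal K\psi=k(s+1)[\psi(s+1)+\psi(s)]+k(s)[\psi(s)+|z|\psi(s-1)].$$

As $s\to-\infty$ we have $m,M\to\infty$, so $F'\sim kv$ and $v'\sim F(s+1)$. For $\phi=ve^{-s}$, the first and second integrals of $\mathcal K\phi$ from $-\infty$ are therefore asymptotic to $e^{-1}F(s+1)e^{-s}$ and $e^{-1}\phi$.

It follows that $\iint\mathcal K\psi\le\psi/2$ on some half-line $s\le s_0$, both for $\psi=\phi$ and for $\psi=e^{s/2}$. For every $h>0$, the supremum of $|Y|/(\phi+he^{s/2})$ over $s\le s_0+1$ is then attained in $[s_0,s_0+1]$. Letting $h\to0$ gives $|Y|\le C\phi$ and $|Y'|\le CF(s+1)e^{-s}$.

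Thus $|u_j|\le C^jU_j$ for $j\ge1$ and $0\le t\le1$. The solutions generated by $\zeta_1$ and $\zeta_2$ obey the same bound. So does the one generated by $\zeta$, because $\zeta+z'\zeta_1/(z-1)$ (if $z\ne1$) or $\zeta-z'\zeta_2$ (if $z=1$) is an eigenvector of $\mathcal M$.

Since $w_{j+1}/w_j\to0$, we get $|Z_{j-1}|\le C^jw_j$. The summands and boundary terms in (9) are bounded by $C^j(1+|M_{j-1}|+|M_j|)w_j$, which is summable.

*Conclusion.* We have $Z_{j+2}(1)=zZ_j(0)$ and $a_{j+2}(1)=a_j(0)$. The nonnegative sum in (9) is thus multiplied by $|z|^2\ge1$ over one period. This forces $d\equiv0$, so $\zeta$ is a multiple of $\zeta_1$. Since $y_0=0$, we get $\zeta=0$. ∎

We fix an equivalent norm $|\cdot|_*$ on $\Sigma$ in which $\Pi\mathcal M$ is a strict contraction.

### 3.3 Passage from one bead to the next

We use four definitions.

1. **Normalization.** At a time $t_N$ with speed $c=c_N$, put $\xi_n(\tau)=c^{-q}x_{N+n}(t_N+\tau/c)$ and $\Xi=(\xi,\xi')$. This solves (1) with the forces $R^c_n(\xi,\xi')=c^{-q-2}R_{N+n}(c^q\xi,c^{q+1}\xi')$. Write $\Xi(0)=P(0)+\zeta$.

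2. **Quiet wake.** Fix a small $\delta$, depending only on $p$. Then fix $L$ with $r(s),v(s)\le\delta/4$ for $s\ge L-2$. Step $N$ is *quiet* if $\xi_n-\xi_{n+1}\le\delta$ and $|\xi_n'|\le\delta$ for all $n\le-L$ and $0\le\tau\le2$.

3. **Modified chain.** For $n\le-L$, replace the contact force by $f(\min(\xi_n-\xi_{n+1},\delta))$. Evaluate the on-site force there at the nearest point of the box $|\xi|\le\min(K,C_0|n|)$, $|\xi'|\le\delta$. Here $C_0=C_0(p,I)$ is large and $D+1<K\le\infty$. Denote the resulting on-site forces by $\hat R_n$.

4. **Step.** With $\mathcal D_\lambda=\mathrm{diag}(\lambda^q,\lambda^{q+1})$, choose $(\theta,\lambda)$ near $(0,1)$ so that
$$\zeta'=\mathcal D_\lambda^{-1}\mathsf T\,\Xi(1+\theta)-P(0)\in\Sigma .$$
Set $c'=\lambda c$ and $t_{N+1}=t_N+(1+\theta)/c$.

When two solutions are compared, we also require

$$\varepsilon|DR^c_n|\le\delta\quad\text{on all the boxes}.\tag{10}$$

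Under (10) the modified chain is a locally Lipschitz equation in $\mathcal X$. Put $\gamma=\min(1,p-1)$, and let $\omega_n(s,c)$ be the integrand in (2).

**Lemma 3.** *There are $\delta_1>0$ and $\vartheta<1$ with the following properties.*

*(a) For a solution of the modified chain with $c\in I$, $\zeta\in\Sigma$ and $\|\zeta\|\le\delta_1$, the step is well defined. With $\sigma=\varepsilon+\|\zeta\|$, we have $|\theta|+\|\Xi-P\|\le C\sigma$ on $[0,2]$, and*

$$|\zeta'|_*\le\vartheta|\zeta|_*+C\varepsilon,\qquad E(c')-E(c)=\varepsilon\sum_n\int_{-n}^{1-n}\omega_{N+n}(s,c)\,ds+O(\sigma^2).\tag{11}$$

*(b) Suppose $R_n=R$ and (10) holds. Let $[\,\cdot\,]$ denote differences between two such steps with $\|\zeta\|=O(\varepsilon)$. Then*

$$|[\zeta']|_*\le\vartheta|[\zeta]|_*+C\varepsilon|[c]|,\qquad
\big|[E(c')-E(c)-\varepsilon W(c)]\big|\le C\varepsilon^\gamma\big(|[\zeta]|_*+\varepsilon|[c]|\big).\tag{12}$$

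*If $R$ is affine in a bounded parameter $\mu$, (12) holds with $|[c]|+|[\mu]|$ in place of $|[c]|$.*

*Proof.* (a) Let $\eta=\Xi-P$, with strain components $\rho_n$. It solves the linearized equation with the forcing $\mathcal N_{n-1}-\mathcal N_n+\varepsilon\hat R_n$. Here $\mathcal N_n(\rho_n)$ is the Taylor remainder of the modified contact force.

For $n\le-L$, the Lipschitz constant of $\mathcal N_n$ is at most $C_p\delta^\gamma$, with $C_p$ independent of $\delta$. The same holds for $n>-L$ while $|\eta_n|\le\delta$ at those sites. A continuity argument ensures this when $\delta_1$ and $\varepsilon$ are small.

The sequence $\hat R_n$ is bounded in the weighted norm, since it grows only polynomially as $n\to-\infty$. Gronwall's inequality now gives

$$\|\eta\|_{C^1([0,2],\mathcal X)}\le C\sigma,\qquad\|\mathsf T\eta(1)-\mathcal M\zeta\|\le C_p\delta^\gamma\|\zeta\|+C\varepsilon .$$

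For $|\theta|+|\lambda-1|=O(\sigma)$ we have

$$\zeta'=\theta\zeta_1-(\lambda-1)\zeta_2+\mathsf T\eta(1)+\mathcal Q,$$

where $\mathcal Q=O(\sigma^2)$ has Lipschitz constant $O(\sigma)$ in $(\theta,\lambda,\eta)\in\mathbb R^2\times C^1$. The contraction principle determines $(\theta,\lambda)$ and gives

$$\zeta'=\Pi\mathsf T\eta(1)+O(\sigma^2),\qquad E'(1)(\lambda-1)=\ell_1(\eta(1))+O(\sigma^2).$$

For small $\delta$, Lemma 2 yields the first part of (11).

For the second part we use

$$\frac d{d\tau}\ell_\tau(\eta)=-\sum_nr'(\tau-n)\mathcal N_n+\varepsilon\sum_nv(\tau-n)\hat R_n.\tag{13}$$

Although $f$ need not be $C^2$, its homogeneity gives

$$|\mathcal N_n|\le C\big(1+r(\tau-n)^{p-2}\big)\rho_n^2 .$$

This also holds where the cutoff acts, because $\rho_n\ge\delta/2$ there.

Now $|\rho_n|\le C\sigma e^{-n}$. The function $|r'|r^{p-2}=|(r^{p-1})'|/(p-1)$ is integrable against every exponential, since $r$ is unimodal with a Gaussian bound. The first sum in (13) therefore contributes $O(\sigma^2)$ after integration over $[0,1]$.

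In the second sum, replacing $\Xi$ by $P$ costs $O(\varepsilon\sigma)$. Multiplying by $c^{2q+2}$ completes (11).

(b) Subtract the two equations for $\eta$. By (10), the difference of the forcings has norm at most $C_p\delta^\gamma\|[\eta]\|+C\varepsilon|[c]|$. Hence

$$\|[\eta]\|_{C^1}\le C(\|[\zeta]\|+\varepsilon|[c]|),$$

and the argument above gives the first part of (12).

In (13), we have $|[\mathcal N_n]|\le C(\varepsilon e^{-n})^\gamma|[\rho_n]|$. The difference of the errors made in replacing $\Xi$ by $P$ is $O(\varepsilon\|[\eta]\|+\varepsilon^2|[c]|)$. The Gaussian weights make all sums converge, and $\mathcal Q$ has Lipschitz constant $O(\varepsilon)$. This gives the second part. A parameter $\mu$ enters the equation for $\eta$ in the same way as $c$. ∎

### 3.4 The map and its range of validity

Let $\bar\Phi$ be the supremum of $\Phi_n(x)$ over all $n$ and $|x|\le(D+1)(\max I)^q$.

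**Theorem 1.** *Consider the solution of (1), (3) for as long as $c_N\in I$.*

*(i) While the steps are quiet, $t_{N+1}-t_N=1/c_N+O(\varepsilon)$ and*

$$\big|x_n(t)-c_N^qX\big(c_N(t-t_N)+N-n\big)\big|\le C\varepsilon e^{N-n}\qquad(t_N\le t\le t_{N+1}),$$

*with the same bound for velocities. Moreover $c_1=c_0+O(\varepsilon)$, and there are $\tilde c_N=c_N+O(\varepsilon)$ such that*

$$\boxed{E(\tilde c_{N+1})=E(\tilde c_N)+\varepsilon W_N(\tilde c_N)+O(\varepsilon^2)}\qquad(N\ge1).\tag{14}$$

*(ii) The steps are quiet in each of the following ranges:*

- *(a) $\varepsilon N\le y_0$, for some $y_0>0$;*
- *(b) $\varepsilon N\le b\ln\big[b/(\bar\Phi+\varepsilon^{1/3})\big]$, where $b>0$ depends only on $p$, $I$ and $\Gamma$;*
- *(c) all $N$, if $R_n=-\kappa x-g_n(x,u)u$, where $0<\nu\le g_n\le\nu'$ for $|u|\le u_0$, and $0<\kappa\le\kappa_0(p,I,\nu,u_0)$.*

*Proof.* (i) Take $K=\infty$. A bead has bounded displacement when it enters the region $n\le-L$, and bounded speed afterwards. Hence $|\xi_n|\le C_0|n|$ there, and a quiet solution solves the modified chain.

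The initial $\zeta$ need not lie in $\Sigma$. The construction in Lemma 3 still gives $c_1=c_0+O(\varepsilon)$ and a remainder of size $O(\varepsilon)$ in $\Sigma$. By (11), all later remainders are $O(\varepsilon)$.

Define

$$B_N(c)=\sum_{n\ge N}\int_{-\infty}^{N-n}\omega_n\,ds-\sum_{n<N}\int_{N-n}^\infty\omega_n\,ds .$$

These functions are uniformly bounded and Lipschitz. The sum in (11) equals $W_N+B_{N+1}-B_N$. Setting $E(\tilde c_N)=E(c_N)-\varepsilon B_N(c_N)$ gives (14).

(ii) Put $L_\varepsilon=\lfloor\frac14\ln(1/\varepsilon)\rfloor$. Until quietness first fails, the deviation from the solitary wave during step $N$ is $O(\varepsilon^{3/4})$ at all sites $n\ge N-L_\varepsilon$. Failure can therefore occur only further back.

With $F_n=f(x_n-x_{n+1})$, the local energies

$$e_n=\tfrac12\dot x_n^2+\frac{(x_n-x_{n+1})F_n}{p+1}+\varepsilon\Phi_n(x_n)$$

satisfy $\dot e_n=F_{n-1}\dot x_n-F_n\dot x_{n+1}+\varepsilon G_n\dot x_n$. For fixed $h>0$ and $i\in\mathbb Z$, set

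$$\mathcal H_i=\sum_{n\le N-L_\varepsilon}e^{-h\varepsilon|n-i|}e_n .$$

There is $\delta_2(p,I)>0$ such that $\sup_i\mathcal H_i\le\delta_2$ implies quietness with a margin. While this bound holds, summation by parts gives $\dot{\mathcal H}_i\le\varepsilon(2\Gamma+C_1h)\mathcal H_i$, apart from terms at the cut.

Those terms are $O(\varepsilon^{3/2})$ times the weight at the cut. Each step also adds one bead, with energy at most $\varepsilon\bar\Phi+O(\varepsilon^{3/2})$. The initial energies obey the same bound, and the weights sum to at most $3/(h\varepsilon)$. Therefore

$$\mathcal H_i\le\frac{C_1}h\,(\bar\Phi+\varepsilon^{1/3})\,e^{C_1(\Gamma+h)\varepsilon N},\qquad C_1=C_1(p,I).\tag{15}$$

The right side stays below $\delta_2/2$ in range (a) if $h$ is large, and in range (b) if $h=1$. This closes the continuity argument.

For (c), reduce $\delta_2$ so that $|\dot x_n|\le u_0$ in the wake, and add $\frac12\nu\varepsilon x_n\dot x_n$ to $e_n$. Since $\varepsilon\kappa x_n^2\le2e_n$, this changes $e_n$ by a relative amount $O(\sqrt{\varepsilon/\kappa})$. We have

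$$\frac d{dt}(x_n\dot x_n)=\dot x_n^2+x_n(F_{n-1}-F_n)-\varepsilon\kappa x_n^2-\varepsilon g_nx_n\dot x_n .$$

Apart from terms at the cut, the new weighted sum has derivative at most

$$-\varepsilon\big(\nu-C_1h-O(\sqrt{\varepsilon/\kappa})\big)\mathcal H_i .$$

This is nonpositive for $h=\nu/(2C_1)$. Thus (15) holds, up to a factor $2$, without its exponential. Since $\bar\Phi=O(\kappa)$, a small $\kappa_0$ suffices.

In all three cases the bounds also continue the solution through the stated range. ∎

Some control of the wake is necessary, since a faster pulse behind the primary one would overtake it.

If $R_n=R$, then (14) is an Euler scheme for

$$\frac{dc}{dy}=\frac{W(c)}{(2q+1)I_0c^{2q+1}},\qquad y=\varepsilon N.\tag{16}$$

Thus $c_N=c(\varepsilon N)+O(\varepsilon)$ on bounded ranges of $y$. The peak compression of contact $N$ is $A_N=r(0)c_N^q+O(\varepsilon)$.

## 4. Applications

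The formulas of Sections 4.1, 4.2 and 4.4 are written for $p=3/2$. Section 4.3 covers every $p>1$.

### 4.1 Uniform Elastic Foundation

For $R=-\Phi'(x)$ with $\Phi(0)=0$, (2) gives $W=-\Phi(Dc^4)$. The forces $-\kappa x$ and $-\beta x^3$ give, respectively,

$$c_N^2=c_0^2-\frac{\kappa D^2}{9I_0}\varepsilon N+O(\varepsilon),\qquad c_N^{-6}=c_0^{-6}+\frac{\beta D^4}{6I_0}\varepsilon N+O(\varepsilon).$$

These laws hold unconditionally for $\varepsilon N\le y_0$. They hold on any longer bounded range on which $c_N\in I$ and the wake is quiet.

On a linear foundation it is thus $A_N^{1/2}$ that decreases linearly. This agrees with the exponent in [10], rather than the one printed in Eq. (31b) of [1].

### 4.2 Dissipative and Active Forces

Without a foundation $\bar\Phi=0$, and (14) holds unconditionally over a distance of order $\varepsilon^{-1}\ln(1/\varepsilon)$ while $c_N\in I$. This includes forces that supply energy. For linear drag $R=-\nu\dot x$, considered in [1,7], it reduces to $c_N=c_0-\nu\varepsilon N/9+O(\varepsilon)$.

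### 4.3 Stationary Primary Shocks

Let $R_n=R$ and assume (10). A fixed point $(c,\zeta)$ of the modified step defines a $C^1$ profile by

$$Y(\tau-nT)=\xi_n(\tau),\qquad 0\le\tau\le T=1+\theta .$$

If the cutoffs are inactive, $x_n=c^qY(ct-nT)$ is an exact travelling wave of (1). We call it a *stationary shock*. All counts below refer to shocks of this kind, with $c\in I$ and $\|\zeta\|\le\delta_1$.

**Theorem 2.** *The fixed points of the modified step correspond one-to-one to the zeros of a function $W^\varepsilon=W+O(\varepsilon)$, and they have $\|\zeta\|=O(\varepsilon)$. The Lipschitz constant of $W^\varepsilon-W$, in $c$ and in $\mu$, is $O(\varepsilon^\gamma)$.*

*Near a simple zero $c_*$ of $W$ inside $I$ there is exactly one fixed point. If $W'(c_*)>0$, it is unstable. If $W'(c_*)<0$, it attracts every orbit that starts with $\|\zeta\|=O(\varepsilon)$ and with a fixed speed, interior to $I$, in the basin of $c_*$ for (16). The distance to it is then at most $Ce^{-b\varepsilon N}$ for some $b>0$.*

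*Proof.* By (11), every fixed point has $\|\zeta\|=O(\varepsilon)$. For fixed $c$, (11) and (12) make $\zeta\mapsto\zeta'$ a contraction of a ball of radius $C\varepsilon$. Its fixed point $\zeta(c)$ has Lipschitz constant $O(\varepsilon)$.

Define $\varepsilon W^\varepsilon(c)=E(c')-E(c)$ at $(c,\zeta(c))$. The stated bounds follow from (11) and (12). In particular, $W^\varepsilon$ is strictly monotone near $c_*$.

Suppose $W'(c_*)<0$. By (11), the orbit reaches any given neighbourhood of $c_*$ in $O(1/\varepsilon)$ steps. There, (12) shows that its difference from the fixed point satisfies

$$|[E(c')]|\le(1-2b\varepsilon)|[E(c)]|+C\varepsilon^\gamma|[\zeta]|_*,\qquad|[\zeta']|_*\le\vartheta|[\zeta]|_*+C\varepsilon|[E(c)]| .$$

With $B=2C/(1-\vartheta)$, the quantity $|[E]|+B\varepsilon^\gamma|[\zeta]|_*$ shrinks by the factor $1-b\varepsilon$ at each step. The second inequality then gives the stated rate for $\zeta$.

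If $W'(c_*)>0$, the same estimates show that $|[E]|-B\varepsilon^\gamma|[\zeta]|_*$, once positive, grows by at least the factor $1+b\varepsilon$ at each step. An arbitrarily small change of $c$ therefore drives the orbit out of a fixed neighbourhood. ∎

**Van der Pol chain.** Take

$$R=-\kappa x+[\mu(1-x^2)-\nu]\dot x,\qquad\kappa,\nu\ge0,$$

with $\mu$ in a compact interval of positive numbers. Eq. (37) of [1], as printed, has $(\kappa,\nu)=(0,1)$. Its map (39) corresponds to $(1,0)$. We cover both.

Condition (10) holds with $K=\varepsilon^{-2/5}$. From (2),

$$W=-\tfrac12\kappa D^2c^{2q}+c^{2q+1}\big[(\mu-\nu)I_0-\mu I_2c^{2q}\big].$$

For $\kappa+\nu>0$, its zeros are given by

$$\mu=\mu_0(c):=\frac{\kappa D^2/(2c)+\nu I_0}{I_0-I_2c^{2q}},\qquad c^{2q}<I_0/I_2 .$$

We take $I$ large enough to contain these zeros in its interior.

**Theorem 3.** *(a) Let $\kappa>0$ and $\mu_*=\min\mu_0$. There is a threshold $\mu_*(\varepsilon)=\mu_*+O(\varepsilon)$ such that a stationary shock exists if and only if $\mu\ge\mu_*(\varepsilon)$. For Hertzian contact and $(\kappa,\nu)=(1,0)$,*

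$$\mu_*=\frac{9D^2}{16I_0}\Big(\frac{9I_2}{I_0}\Big)^{1/8}.\tag{17}$$

*For each fixed $\mu>\mu_*$ there are exactly two shocks. The smaller is unstable. The larger attracts the solutions (3) whose $c_0$ exceeds the smaller zero of $W$, for as long as their wake is quiet and $|\xi_n|\le K$.*

*(b) Let $\kappa=0$ and $\mu>\nu$. There is exactly one shock, and it has*

$$c^{2q}=\frac{(\mu-\nu)I_0}{\mu I_2}+O(\varepsilon).$$

*It is attracting in the same sense. With no condition on the wake, every solution (3) comes within $O(\varepsilon^{b'})$ of it in the norm of $\mathcal X$, for some $b'>0$.*

*Proof.* We first show that the cutoffs are inactive at every fixed point. Write $R^c=-\kappa'\xi+\Psi'(\xi)\xi'$. Here $\kappa'\ge0$, and $\Psi$ is an odd cubic with negative leading coefficient. Integrating the equation for $Y$ gives

$$Y'=w+\phi,\qquad w=\varepsilon\int_{-\infty}^s\hat R,$$

where $\phi$ is the integral of the modified contact force over $[s,s+T]$.

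For $s\ge LT$ we have $0\le\phi\le2\delta^p\le\delta/16$, since $\delta$ is small. Also $w(LT)=O(\varepsilon)$.

Let $s_1>LT$ be the first point at which $|Y'|=\delta/2$ or $|Y|=K/2$. Before $s_1$ no cutoff acts on $Y(s)-Y(s-T)$ or on $(Y,Y')$. Thus $|w|\le\delta$ and

$$\big(w-\varepsilon\Psi(Y)\big)'=-\varepsilon\kappa'Y .\tag{18}$$

During an excursion with $Y\ge D+1$, (18) gives $\varepsilon[\Psi(Y)-\Psi(D+1)]\ge-2\delta$. The symmetric bound holds when $Y\le-D-1$. Hence $|Y|\le C\varepsilon^{-1/3}<K/2$.

During an excursion with $|w|\ge\delta/8$, the velocity $Y'$ has the sign of $w$, and $|Y'|\ge\delta/16$. The excursion therefore lasts at most $16K/\delta$. By (18), $|w|$ grows during it by at most

$$C\varepsilon K^2/\delta+\varepsilon\int\max(\Psi',0)\,d\xi=o(1).$$

So $|w|\le\delta/4$ and $|Y'|\le5\delta/16$. Hence $s_1=\infty$, and every fixed point is an exact shock whose wake is quiet with a margin.

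(a) The function $\ln\mu_0$ has positive second derivative in $\ln c$ and tends to infinity at both ends of its domain. Thus $W$ has two simple zeros when $\mu>\mu_*$. Its slope is positive at the smaller zero and negative at the larger.

Near the zero set $\partial_\mu W>0$, so $W^\varepsilon$ is strictly increasing in $\mu$ there. Its zeros form the graph of a continuous function $\mu_0(c)+O(\varepsilon)$, whose minimum is $\mu_*(\varepsilon)$. Maximizing $c(I_0-I_2c^8)$ gives (17).

The stability statements follow from Theorem 2. Instability needs no assumption on the wake, since loss of quietness is itself a departure from the shock by a fixed amount in the supremum norm.

(b) Now $W$ has one zero, with negative slope, so Theorem 2 applies. By Theorem 1(ii)(b), (14) holds up to $\varepsilon N=b_1\ln(1/\varepsilon)$ for some $b_1>0$. It gives $|c_N-c_*|\le Ce^{-b\varepsilon N}+C\varepsilon$ on that range, which proves the last claim. ∎

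**Hard excitation.** If slow motions are damped, the condition on the wake can be removed for all time. Take

$$R=-\kappa x-(\nu-\mu\dot x^2+\dot x^4)\dot x,\qquad\mu,\nu>0 .$$

With $J_l=\int v^l$ and $z=c^{2q+2}$,

$$W=c^{2q+1}\big[-\kappa D^2/(2c)-\nu J_2+\mu J_4z-J_6z^2\big].$$

Suppose $\mu^2J_4^2>4\nu J_2J_6$, and let $c_-<c_+$ be the zeros of $W$ for $\kappa=0$.

**Theorem 4.** *Fix $c_0>c_-$. For sufficiently small $\kappa>0$, and then sufficiently small $\varepsilon$, there is a stationary shock with speed $c_++O(\kappa+\varepsilon)$. Every solution (3) exists for all $t\ge0$. Its speed $c_N$ and its normalized state in $\mathcal X$ converge to those of the shock, with error at most $Ce^{-b\varepsilon N}$.*

*Proof.* Choose $I\subset(c_-,\infty)$ with $c_0$ and $c_+$ in its interior. For small $\kappa$, $W$ has a single zero in $I$, with negative slope. By (11), $c_N$ stays in $I$. By Theorem 1(ii)(c), every step is quiet.

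Condition (10) holds with $K=\infty$. The solution is therefore an orbit of the modified step, and Theorem 2 gives convergence. The limit of quiet steps is quiet, so the limiting fixed point is an exact shock. ∎

### 4.4 Random Elastic Foundation

Let $R_n=-\kappa_nx$ with $\kappa_n$ nonnegative and uniformly bounded. Then $W_n=-\frac12\kappa_nD^2c^8$, and (14) can be summed in the variable $c^2$. For every realization and $\varepsilon N\le y_0$,

$$c_N^2=c_0^2-\frac{\varepsilon D^2}{9I_0}\sum_{n=1}^{N}\kappa_n+O(\varepsilon).\tag{19}$$

Here $y_0$ is taken small enough that $c_N\in I$.

Suppose the $\kappa_n$ are independent and identically distributed, with mean $\bar\kappa$ and variance $\sigma_\kappa^2$. The error in (19) is $o(\sqrt\varepsilon)$. Donsker's theorem therefore gives, on $[0,y_0]$,

$$\varepsilon^{-1/2}\Big(c_{\lfloor y/\varepsilon\rfloor}^2-c_0^2+\frac{D^2\bar\kappa}{9I_0}\,y\Big)\ \Longrightarrow\ \frac{D^2\sigma_\kappa}{9I_0}\,\mathsf B(y),$$

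where $\mathsf B$ is a standard Brownian motion.

## 5. Conclusions

For a general weak on-site force, the energy of the primary pulse changes at each bead by the work (2), with error $O(\varepsilon^2)$. Zeros of the work function select the stationary shocks, and its slope decides their stability. This proves the existence of the two Van der Pol branches predicted in [1] and gives their limiting threshold (17).

The results have the following limits.

- They are asymptotic in $\varepsilon$ and concern speeds in a compact interval. The formation of the pulse from an impact and its final extinction are not treated.
- On a general foundation, quietness of the wake is proved only for $\varepsilon N\le y_0$.
- Attraction for all time is unconditional in Theorem 4. For the Van der Pol chain it remains conditional on the wake.
- The exact number of shocks is not determined in a shrinking window of $\mu$ just above the threshold.

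## References

1. Y. Starosvetsky, Evolution of the primary pulse in 1D granular crystals subject to on-site perturbations: analytical study, arXiv:1202.0742.
2. V. F. Nesterenko, *Dynamics of Heterogeneous Materials*, Springer, 2001.
3. G. Friesecke, J. Wattis, Commun. Math. Phys. 161 (1994); R. S. MacKay, Phys. Lett. A 251 (1999).
4. J. M. English, R. L. Pego, Proc. Amer. Math. Soc. 133 (2005).
5. A. Stefanov, P. G. Kevrekidis, arXiv:1105.3364.
6. M. Herrmann, Proc. Roy. Soc. Edinburgh A 140 (2010).
7. A. Rosas, K. Lindenberg, arXiv:cond-mat/0307080.
8. A. Rosas, A. H. Romero, V. F. Nesterenko, K. Lindenberg, arXiv:0808.0527.
9. Y. Ben-Meir, Y. Starosvetsky, Wave Motion 51 (2014).
10. K. Vorotnikov, Y. Starosvetsky, G. Theocharis, P. G. Kevrekidis, arXiv:1709.08629.
11. Yu. S. Kivshar, B. A. Malomed, Rev. Mod. Phys. 61 (1989).
12. V. A. Makarov, E. del Río, W. Ebeling, M. G. Velarde, Phys. Rev. E 64 (2001).
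13. R. W. S. Westdorp, *Stochastic Amplitude Modulation of Nonlinear Dispersive Waves*, thesis, Leiden, 2026, Chapter 5.
14. G. Friesecke, R. L. Pego, Solitary waves on FPU lattices II–IV, Nonlinearity 15 (2002) and 17 (2004).
15. M. Herrmann, K. Matthies, arXiv:1709.00948.
16. G. James, D. E. Pelinovsky, arXiv:1307.3837.
17. Y. Martel, SIAM J. Math. Anal. 38 (2006); M. Kowalczyk, Y. Martel, C. Muñoz, J. Eur. Math. Soc. 24 (2022).
18. A. Saumard, J. A. Wellner, Log-concavity and strong log-concavity: a review, Statistics Surveys 8 (2014).
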